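# Least deviation from zero on the disk and the growth of Widom factors in two variables

Claude

*Autonomous unpublished manuscript*

**Abstract.**
The least deviation from zero of a polynomial with prescribed leading form is at least the largest top Fourier coefficient of that form along an inscribed ellipse. The quotient of these two quantities is a multivariate Widom factor. We show that its largest value over forms of degree $n$ (a) has exact order $n^{1/4}$ on the disk, the triangle and the two-dimensional sphere, and (b) lies between multiples of $n^{(d-1)/4}$ and $n^{(d-1)/2}$ on the ball, simplex and sphere of any dimension $d\ge2$. Thus no bound of Totik–Widom type holds on these sets. On the disk, no linear choice of the lower-order terms does better than order $n^{1/2}$.

## 1 Introduction

Let $\Omega$ be a convex body or a sphere in a real Euclidean space, and let $p$ be a form (homogeneous polynomial) of degree $n\ge1$ with complex coefficients. Chebyshev's problem asks for

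$$
E_\Omega(p)=\min_{\deg q<n}\ \max_{x\in\Omega}|p(x)-q(x)| .\tag{1}
$$

On the unit disk this amounts to balancing an optical aberration by aberrations of lower degree so that the peak error is minimal. The mean-square version is solved by the Zernike circle polynomials $Z_n^m$, see [1], Sec. 9.2. Put $\zeta=x_1+ix_2$ and

$$
p=\sum_{j=0}^n\gamma_j\binom nj\zeta^j\bar\zeta^{\,n-j}.\tag{2}
$$

Then $\sum_j\gamma_jZ_n^{2j-n}$ has leading form $p$ and is orthogonal to all polynomials of lower degree. Its mean square over the disk is

$$
\frac1{n+1}\sum_{j=0}^n|\gamma_j|^2 .\tag{3}
$$

In the uniform norm, solutions are available only for special forms. Monomials were treated on the disk by Gearhart [2] and on the triangle by Newman and Xu [3]. Further cases, and accounts of how little is known beyond them, are given in [4]–[6].

There is, however, a lower bound valid for every form. Call a complex vector $\xi$ admissible if $\Omega$ contains a translate of the possibly degenerate ellipse $\xi e^{is}+\bar\xi e^{-is}$, $0\le s\le2\pi$. Along this translate, $p-q$ is a trigonometric polynomial in which $e^{ins}$ has coefficient $p(\xi)$. Hence

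$$
E_\Omega(p)\ \ge\ L_\Omega(p):=\max_{\xi\ \mathrm{admissible}}|p(\xi)| .\tag{4}
$$

For a convex body the admissible vectors make up the Robin indicatrix of pluripotential theory, see [7]. The bound in Eq. (4) has the correct exponential order. By the work of Bloom [8] and of Bloom and Calvi [9], we have $E_\Omega(p^k)^{1/k}\to L_\Omega(p)$, and the numbers

$$
W_n(\Omega)=\sup\Bigl\{\frac{E_\Omega(p)}{L_\Omega(p)}:\ p\text{ a form of degree }n,\ L_\Omega(p)>0\Bigr\}\tag{5}
$$

satisfy $W_n(\Omega)^{1/n}\to1$.

For an interval, $L_\Omega(x^n)$ is the $n$th power of the logarithmic capacity, and the quotient in Eq. (5) is the Widom factor. In one variable these factors are bounded for finite unions of intervals and for much wider classes of sets. Such estimates are known as Totik–Widom bounds [10], [11]. A theory in several variables, with another normalization and with emphasis on lower bounds, was begun in [12].

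The question arises whether $W_n(\Omega)$ is bounded and, if it is not, how fast it grows. For the square it is bounded, see Subsection 6.2. On the disk, Gearhart's result shows that the quotient equals $2$ for every monomial $x_1^jx_2^{n-j}$. To the author's knowledge, the question has not been decided for general forms on the disk. We shall prove that

$$
c\,n^{1/4}\le W_n(\Omega)\le C\,n^{1/4}\tag{6}
$$

when $\Omega$ is the disk, the triangle or the two-dimensional sphere.

Section 2 transfers the problem to spherical harmonics and gives polynomial bounds in all dimensions. These include the lower bound in Eq. (6). For $d\ge3$ the two bounds do not meet, and the exact exponent is left open. We also show there that a linear method cannot produce the upper bound in Eq. (6).

Section 3 proves that upper bound by a non-linear construction. We split a spherical harmonic into about $\sqrt n$ bounded waves and place these in an ordered product of $2\times2$ matrices. One entry of the product is bounded, and equals the sum of the waves plus alternating products of three or more of them. The alternating products turn out to be close to polynomials of lower degree.

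The matrix product is the one used by Fournier [13] for interpolating Fourier coefficients. Its combination with convexity comes from the Paley-type theorems for strictly convex plane curves of Yudin [14] and Fournier [15]. Those theorems concern exponentials, whose frequencies add exactly. On the sphere the alternating products are not exactly of lower degree, and they are exponentially numerous, so the error must be estimated. The two estimates needed are deferred to Sections 4 and 5. Section 6 contains examples.

We write $B^d$ and $T^d$ for the unit ball and the standard simplex in $\mathbb R^d$, and $\mathbb S^d$ for the unit sphere in $\mathbb R^{d+1}$. Invariant measures have total mass $1$. The harmonic forms of degree $n$ make up the space $\mathcal H_n$, and $z\cdot w=\sum z_iw_i$ is bilinear. The letters $c$ and $C$ denote positive constants that depend at most on $d$.

## 2 Reduction to the sphere and bounds in all dimensions

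**Theorem 2.1.** Let $d\ge2$, and let $\Omega$ be $B^d$, $T^d$ or $\mathbb S^d$. Then

$$
c\,n^{(d-1)/4}\le W_n(\Omega)\le C\,n^{(d-1)/2},\qquad n=1,2,\dots\tag{7}
$$

**Proof.** Let $\mathcal N$ be the set of $z\in\mathbb C^{d+1}$ whose real and imaginary parts are orthonormal. Equivalently, $z\cdot z=0$ and $z\cdot\bar z=2$. The great circles are the curves $\mathrm{Re}(ze^{is})$ with $z\in\mathcal N$, so

$$
L_{\mathbb S^d}(p)=\max_{z\in\mathcal N}|p(z/2)| .\tag{8}
$$

Neither $E_{\mathbb S^d}(p)$ nor $L_{\mathbb S^d}(p)$ changes when a form divisible by $x\cdot x$ is added to $p$. On the sphere we may therefore replace $p$ by its harmonic part.

Given a form $p$ in $d$ variables, put

$$
\tilde p(x)=p(x_1,\dots,x_d)\quad\text{if }\Omega=B^d,\qquad \tilde p(x)=p(x_1^2,\dots,x_d^2)\quad\text{if }\Omega=T^d .
$$

Let $\Gamma$ be the group generated by the sign change of $x_{d+1}$ in the first case, and by all sign changes of coordinates in the second. We claim that

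$$
E_\Omega(p)=E_{\mathbb S^d}(\tilde p),\qquad L_\Omega(p)=L_{\mathbb S^d}(\tilde p).\tag{9}
$$

An approximant on $\Omega$ lifts to the sphere. Conversely, an approximant on the sphere can be averaged over $\Gamma$, after which $x_{d+1}^2$ can be eliminated by $x\cdot x=1$. This gives the first identity.

For the second identity, homogeneity allows us to consider only ellipses that cannot be dilated. In the ball these have semi-major axis $1$, and they are exactly the projections of great circles. In the simplex, put $\xi_{d+1}=-\xi_1-\dots-\xi_d$. Then $\xi$ is admissible precisely when $\sum_{i\le d+1}|\xi_i|\le\frac12$. Equality holds precisely when $\xi_i=z_i^2/4$ for some $z\in\mathcal N$. This proves Eq. (9). Note also that every $\Gamma$-invariant form equals some $\tilde p$ modulo $x\cdot x$.

For $z\in\mathcal N$, the form $e_z(x)=(\bar z\cdot x)^n$ is harmonic. The operator $u\mapsto\int_{\mathcal N}u(z/2)\,e_z\,dz$ on $\mathcal H_n$ commutes with rotations and has trace $1$. Schur's lemma gives

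$$
u(x)=\dim\mathcal H_n\int_{\mathcal N}u(z/2)\,(\bar z\cdot x)^n\,dz,\qquad u\in\mathcal H_n .\tag{10}
$$

For $x\in\mathbb S^d$ we have $\int_{\mathcal N}|\bar z\cdot x|^n\,dz=\int_{\mathbb S^d}(y_1^2+y_2^2)^{n/2}\,dy$. This is a beta integral of exact order $n^{-(d-1)/2}$. Since $\dim\mathcal H_n\le Cn^{d-1}$, the upper bound in Eq. (7) follows.

For the lower bound we add separated peak functions, a device familiar from the theory of Ryll–Wojtaszczyk polynomials [16]. Let $\Gamma$ be trivial when $\Omega=\mathbb S^d$. When $\Omega=T^d$, take the degree $n$ on the sphere to be even.

Modulo unimodular factors, $\mathcal N$ is a compact homogeneous manifold of dimension $2d-2$. It carries the chordal metric $\delta(z,w)=(1-|\bar z\cdot w/2|^2)^{1/2}$. A maximal $n^{-1/2}$-separated set $\{z_j\}$ has at least $cn^{d-1}$ points. At most $C(1+\rho\sqrt n)^{2d-2}$ of them lie in any ball of radius $\rho$. Hence, for every choice of signs,

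$$
L_{\mathbb S^d}\Bigl(\sum_j\pm e_{z_j}\Bigr)\le\max_{w\in\mathcal N}\sum_je^{-n\delta(z_j,w)^2/2}\le C .\tag{11}
$$

On $\mathcal H_n$, the $L^2$ inner product is proportional to the Fischer product $f(\partial)\bar g$, because both are rotation invariant. Thus

$$
\langle e_z,e_w\rangle=\|e_z\|_2^2\,(\bar z\cdot w/2)^n,\qquad \|e_z\|_2^2\ge cn^{-(d-1)/2}.\tag{12}
$$

For $\gamma\in\Gamma$, the number $(\bar z\cdot\gamma z/2)^n$ is non-negative. For the ball it is $1$ or $(1-|z_{d+1}|^2)^n$, and $|z_{d+1}|\le1$. For the simplex it is an even power of a real number. So the average $P$ over $\Gamma$ satisfies $\|Pe_z\|_2^2\ge|\Gamma|^{-1}\|e_z\|_2^2$.

Averaging over the signs, we find a choice for which $u=P\sum\pm e_{z_j}$ has $\|u\|_2^2\ge cn^{(d-1)/2}$. Orthogonality to lower degrees gives $E_{\mathbb S^d}(u)\ge\|u\|_2$, while $L_{\mathbb S^d}(u)\le C$ by Eq. (11). Together with Eq. (9), this proves the lower bound. ∎

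**Notes.**

**1.** Restricting Eq. (5) to real forms changes $W_n$ by at most a factor $2$. Indeed, the real and imaginary parts of $p$ have $L_\Omega$ at most $L_\Omega(p)$.

**2.** On the disk, $n^{1/2}$ is the best order attainable by a linear method. Suppose that $p\mapsto\Lambda p$ is linear, that $\Lambda p-p$ has degree less than $n$, and that $|\Lambda p|\le A\,L_{B^2}(p)$ on the disk.

Given $u\in\mathcal H_n$ on $\mathbb S^2$, let $p$ be the binary form corresponding to the part of $u$ that is even in $x_3$. Average the map $u\mapsto\Lambda p$ over all rotations. The even harmonics form a space of dimension $n+1$, so by Schur's lemma the averaged map is $(n+1)/(2n+1)$ times the identity. It follows that $\|u\|_\infty\le2A\,L_{\mathbb S^2}(u)$.

For the zonal harmonic $P_n(x_3)$ we have $\|u\|_\infty=1$ and $L_{\mathbb S^2}(u)=4^{-n}\binom{2n}n$. Hence $A\ge\frac12\sqrt{\pi n}$.

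## 3 The exact order in dimension two

**Theorem 3.1.** Let $\Omega$ be $B^2$, $T^2$ or $\mathbb S^2$. Every form $p$ of degree $n$ satisfies

$$
E_\Omega(p)\le C\,n^{1/4}L_\Omega(p).\tag{13}
$$

Consequently, Eq. (6) holds.

**Proof.** By Eq. (9) it suffices to treat $u\in\mathcal H_n$ on $\mathbb S^2$ with $L_{\mathbb S^2}(u)\le1$. By Theorem 2.1 we may assume that $n$ is large. For continuous $f$, let $D(f)$ denote the uniform distance on $\mathbb S^2$ from $f$ to the polynomials of degree less than $n$. This is a rotation-invariant seminorm, and we must show that $D(u)\le Cn^{1/4}$.

We use the coordinates

$$
x=(\operatorname{sech}t\cos\varphi,\ \operatorname{sech}t\sin\varphi,\ \tanh t),
$$

in which the invariant measure is $(4\pi)^{-1}\operatorname{sech}^2t\,dt\,d\varphi$. The orthonormal spherical harmonics are $Y_l^m=y_l^m(t)e^{im\varphi}$, with $y_l^m$ real and $|y_l^m|\le\sqrt{2l+1}$. The function $y_l^m$ solves

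$$
y''+k_l(m,t)^2\,y=0,\qquad k_l(m,t)=\lambda_l\,\kappa(m/\lambda_l,t),\tag{14}
$$

where $\lambda_l=\sqrt{l(l+1)}$ and $\kappa(\mu,t)=(\operatorname{sech}^2t-\mu^2)^{1/2}$.

Fix an absolute constant $\tau>0$ so small that, for $0\le\mu\le\frac12$ and complex $|t|\le12\tau$, the function $\kappa$ is analytic and

$$
|\kappa|\le2,\qquad \operatorname{Re}\kappa\ge\tfrac12,\qquad \operatorname{Re}\frac{\operatorname{sech}^2t}{\kappa}\ge\tfrac12,\qquad \operatorname{Re}\frac{\operatorname{sech}^2t}{\kappa^3}\ge\tfrac12 .\tag{15}
$$

For $l\ge n$ and real $0\le m\le n/2$, put

$$
\Theta_l(m,t)=\int_0^tk_l(m,s)\,ds,\qquad a_l(m,t)=\Bigl(\frac{k_l(m,0)}{k_l(m,t)}\Bigr)^{1/2}.\tag{16}
$$

Then $\frac12\le|a_l|\le2$. Appendix A shows that, for integer $m$ in this range and real $|t|\le\tau$,

$$
y_l^m(t)=2\operatorname{Re}\bigl[q_l^m(t)\,e^{i\Theta_l(m,t)}\bigr],\tag{17}
$$

where $q_l^m$ is analytic and bounded by $C\sqrt l$ in $|t|<2\tau$. It also shows that

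$$
y_n^m(t)=y_n^m(0)\bigl[a_n(m,t)\cos\Theta_n(m,t)+O(1/n)\bigr]\qquad\text{when }n-m\text{ is even}.\tag{18}
$$

Finally, fix an even function $\chi\not\equiv0$, supported in $[-\tau,\tau]$, with $0\le\chi\le1$ and

$$
|\chi^{(j)}|\le C_0^{\,j}(j!)^{4/3},\qquad j=0,1,\dots,\tag{19}
$$

for some $C_0\ge1/\tau$. Such functions exist, see [17], Theorem 1.3.5.

*Localization.* Let $K=\lceil\sqrt n\,\rceil$ and $N=\lfloor n/(8K)\rfloor$, so that $N\le K$. For $\nu=1,\dots,N$, define

$$
\beta_\nu(m)=\max\Bigl(0,\,1-\frac{|m-3\nu K|}{K}\Bigr)\quad\text{when }n-m\text{ is even},\tag{20}
$$

and $\beta_\nu(m)=0$ otherwise. We call the set of $m$ with $\beta_\nu(m)>0$ the $\nu$th block. The blocks lie in $[0,n/2]$, and elements of blocks $\nu<\nu'$ differ by at least $K(\nu'-\nu)$. With $\omega=\sum_\nu\beta_\nu$, put

$$
\mathcal Au=\chi(t)\sum_m\omega(m)\,\langle u,Y_n^m\rangle\,Y_n^m .\tag{21}
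$$

The average of $R^{-1}\mathcal AR$ over all rotations $R$ is an equivariant map from $\mathcal H_n$ into $C(\mathbb S^2)$. The spaces $\mathcal H_l$ are irreducible and pairwise inequivalent, so this map is a multiple $\eta$ of the identity. Taking traces gives

$$
\eta=\frac1{2n+1}\sum_m\omega(m)\int_{\mathbb S^2}\chi\,|Y_n^m|^2 .\tag{22}
$$

Write $m=2j-n$. Apply the addition theorem on the equator and compare with the cosine expansion of $P_n(\cos\varphi)$, see [18], Eq. (4.9.4). For $m$ in a block this yields

$$
y_n^m(0)^2=(2n+1)\,4^{-n}\binom{2j}j\binom{2n-2j}{n-j}\ge1,\tag{23}
$$

where we used $\binom{2j}j\ge4^j/(2\sqrt j)$.

Insert Eq. (18) into Eq. (22) and write $\cos^2\Theta_n=\frac12+\frac12\cos2\Theta_n$. The oscillating term has integral $O(1/n)$ by partial integration. Hence each integral that occurs in Eq. (22) is at least $c$. Since $\sum\omega(m)\ge cn$, we get $\eta\ge c$. Both $D$ and $L_{\mathbb S^2}$ are rotation invariant, so it is enough to prove that $D(\mathcal Au)\le Cn^{1/4}$.

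*Splitting into waves.* Let $c_m=\langle u,Y_n^m\rangle\,y_n^m(0)$. These are the Fourier coefficients of $u$ on the equator. Put

$$
V_\nu(t,\varphi)=\sum_m\beta_\nu(m)\,c_m\,a_n(m,t)\,e^{i\Theta_n(m,t)+im\varphi}.\tag{24}
$$

Theorem 4.1 provides an absolute constant $C_1$ such that

$$
|c_m|\le C_1\ \text{ for }m\text{ in a block},\qquad |V_\nu(t,\varphi)|\le C_1\ \text{ for real }|t|\le\tau .\tag{25}
$$

Now $a_n$ is even in $t$ and $\Theta_n$ is odd in $t$. Eqs. (18) and (25) therefore give

$$
\mathcal Au=\tfrac12\chi(t)\sum_\nu\bigl[V_\nu(t,\varphi)+V_\nu(-t,\varphi)\bigr]+O(1).\tag{26}
$$

Set $f_\nu=V_\nu/(C_1\sqrt K)$, so that $|f_\nu|\le K^{-1/2}$. The seminorm $D$ is invariant under $t\mapsto-t$, and $\sqrt K\le Cn^{1/4}$. It remains to show that

$$
D\Bigl(\chi\sum_{\nu=1}^Nf_\nu\Bigr)\le C .\tag{27}
$$

*The matrix product.* Let $F$ be the upper right entry of

$$
\begin{pmatrix}1&f_1\\-\bar f_1&1\end{pmatrix}\begin{pmatrix}1&f_2\\-\bar f_2&1\end{pmatrix}\cdots\begin{pmatrix}1&f_N\\-\bar f_N&1\end{pmatrix}.\tag{28}
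$$

The $\nu$th factor is $(1+|f_\nu|^2)^{1/2}$ times a unitary matrix. Hence $|F|\le(1+1/K)^{N/2}\le e^{1/2}$. Multiplying out gives

$$
F=\sum_\nu f_\nu+\sum_{r\ge1}(-1)^r\sum_{\nu_0<\nu_1<\dots<\nu_{2r}}f_{\nu_0}\bar f_{\nu_1}f_{\nu_2}\cdots\bar f_{\nu_{2r-1}}f_{\nu_{2r}} .\tag{29}
$$

To each product with $r\ge1$ we attach its gaps $g_i=\nu_i-\nu_{i-1}\ge1$ and the number

$$
G=\sum_{1\le i\le j\le r}g_{2i-1}\,g_{2j}.\tag{30}
$$

Every gap is at most $G$, and $G\ge r^2/2$.

For given $r$, at most $NK^{r/2}$ products have $G\le K^{1/4}$. Each has modulus at most $K^{-r-1/2}$. Their total is therefore bounded by

$$
K^{1/2}\sum_{r\ge1}K^{-r/2}\le2 .\tag{31}
$$

We expand the other products by means of Eq. (24). This yields, with coefficients of modulus at most $1$, the functions

$$
U=\prod_{i=0}^{2r}a_n(m_i,t)\,\exp\bigl(\mathrm i(-1)^i[\Theta_n(m_i,t)+m_i\varphi]\bigr),\tag{32}
$$

where $m_i$ belongs to block $\nu_i$ and $\mathrm i$ is the imaginary unit. For given $r$ there are at most $n^{2r+1}$ such functions altogether. By Theorem 5.1,

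$$
D(\chi U)\le C\,4^r\,n\,\exp(-cG^{3/4}).\tag{33}
$$

Since $G>K^{1/4}\ge n^{1/8}$, we have $G^{3/4}=G^{1/2}G^{1/4}\ge r\,n^{1/32}/\sqrt2$. The contribution of these products to $D$ is thus at most

$$
Cn^2\sum_{r\ge1}\bigl(4n^2\exp(-c\,n^{1/32})\bigr)^r,\tag{34}
$$

which tends to $0$ as $n\to\infty$. Multiply Eq. (29) by $\chi$ and use the bound on $F$ together with Eqs. (31) and (34). This gives Eq. (27). ∎

**Note.** The dimension enters through the linear ordering of the blocks. This ordering makes every term in Eq. (30) positive. On $\mathbb S^d$ with $d\ge3$ the gaps would be vectors, and their inner products can have either sign.

## 4 Blocks of azimuthal orders

Here we establish Eq. (25), in the notation of Section 3.

**Theorem 4.1.** Let $n$ be large, and let $u\in\mathcal H_n$ satisfy $L_{\mathbb S^2}(u)\le1$. Then the coefficients $c_m$, for $m$ in a block, and the functions $V_\nu$, for real $|t|\le\tau$, are bounded by an absolute constant.

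**Proof.** Consider the harmonic forms

$$
X_m(x)=\frac1{2\pi}\int_0^{2\pi}(x_3+ix_1\cos\psi+ix_2\sin\psi)^n\,e^{im\psi}\,d\psi,\qquad |m|\le n .\tag{35}
$$

On the equator, $X_m$ vanishes when $n-m$ is odd. When $m=2j-n$, it equals $i^n2^{-n}\binom nje^{im\varphi}$ there.

For $0\le b\le1$, the vector

$$
z=\bigl((2b-1)\sin\varphi-i\cos\varphi,\ -(2b-1)\cos\varphi-i\sin\varphi,\ 2\sqrt{b(1-b)}\,\bigr)\tag{36}
$$

belongs to $\mathcal N$. With $v=e^{i(\psi-\varphi)}$ we have

$$
z_3+iz_1\cos\psi+iz_2\sin\psi=v^{-1}\bigl(\sqrt b+\sqrt{1-b}\,v\bigr)^2,
$$

and so

$$
X_m(z)=\binom{2n}{n+m}b^{(n+m)/2}(1-b)^{(n-m)/2}\,e^{im\varphi}.\tag{37}
$$

In particular, the $X_m$ form a basis of $\mathcal H_n$.

Expand $u$ in this basis and use $|u(z/2)|\le1$. Combining the values at $\varphi$ and $\varphi+\pi$ retains only the terms with $n-m$ even. We obtain

$$
\Bigl|\sum_{j=0}^nc_{2j-n}\,\sigma_j\,e^{ij\theta}\Bigr|\le1\quad\text{for all real }\theta,\qquad \sigma_j=\binom{2n}{2j}\binom nj^{-1}b^j(1-b)^{n-j}.\tag{38}
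$$

Fix a block. Choose $j_0$ with $2j_0-n$ in this block, and take $b=j_0/n\in[\frac12,\frac34]$. Stirling's formula gives $c\le\sigma_{j_0}\le C$. For $|j-j_0|\le K+1$ we have

$$
\frac{\sigma_{j+1}}{\sigma_j}=\frac{(2n-2j-1)\,j_0}{(2j+1)(n-j_0)}=1+O(1/K).\tag{39}
$$

Hence, on this range, $1/\sigma_j$ is bounded and has first differences $O(1/K)$. Eq. (38) gives $|c_{2j-n}\sigma_j|\le1$, and the bound on $c_m$ follows.

Next fix $t$. Let $\ell(m)$ be the linear Taylor polynomial of $\Theta_n(m,t)$ at $m=3\nu K$. With $m=2j-n$, put

$$
h_j=\sigma_j^{-1}\,\beta_\nu(m)\,a_n(m,t)\,e^{i[\Theta_n(m,t)-\ell(m)]}\tag{40}
$$

on the block, and $h_j=0$ elsewhere. We have $\partial_ma_n=O(1/n)$ and $\partial_m^2\Theta_n=O(1/n)$. So $h_j$ is supported on at most $K+1$ consecutive integers, with $|h_j|\le C$ and $|h_{j+1}-h_j|\le C/K$.

Let $H(\theta)=\sum h_je^{ij\theta}$ and $w(\theta)=1+K^2|1-e^{i\theta}|^2$. The Cauchy–Schwarz inequality and Parseval's theorem give

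$$
\int_0^{2\pi}|H|\,d\theta\le\Bigl(\int_0^{2\pi}|H|^2w\,d\theta\Bigr)^{1/2}\Bigl(\int_0^{2\pi}\frac{d\theta}w\Bigr)^{1/2}\le C\,K^{1/2}K^{-1/2}=C .\tag{41}
$$

Convolving the polynomial in Eq. (38) with $H$ shows that $\sum_jh_j\sigma_jc_{2j-n}e^{ij\theta}$ is bounded by $C$. At $\theta=2\varphi+2\ell'$, where $\ell'$ is the slope of $\ell$, its modulus equals $|V_\nu(t,\varphi)|$. ∎

## 5 Alternating products of waves

We now prove Eq. (33).

**Theorem 5.1.** Let $n$ be large and $r\ge1$. Let $m_0,\dots,m_{2r}$ belong to blocks $\nu_0<\dots<\nu_{2r}$, and let $G$ and $U$ be given by Eqs. (30) and (32). If $G\ge4$, then

$$
D(\chi U)\le C\,4^r\,n\,\exp(-cG^{3/4}).
$$

**Proof.** Write $U=A(t)e^{i\Psi(t)+iM\varphi}$, where

$$
A=\prod_{j=0}^{2r}a_n(m_j,t),\qquad \Psi=\sum_{j=0}^{2r}(-1)^j\Theta_n(m_j,t),\qquad M=\sum_{j=0}^{2r}(-1)^jm_j .\tag{42}
$$

The functions $A$ and $\Psi$ are analytic in $|t|<2\tau$ and real for real $t$. Moreover, $|A|\le2^{2r+1}$ and $m_0\le M\le m_{2r}$.

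We first show that, for complex $|t|<2\tau$ and all $l\ge n$,

$$
\operatorname{Re}\bigl[k_l(M,t)\pm\Psi'(t)\bigr]\ge\tfrac14(G+l-n).\tag{43}
$$

The main step is a quantitative form of Szegő's inequality for alternating sums of a convex function [19].

Fix $t$ and put $k(m)=\operatorname{Re}k_n(m,t)$ for $0\le m\le n/2$. By Eq. (15),

$$
k>0,\qquad k'(0)=0,\qquad -k''(m)=\frac1{\lambda_n}\operatorname{Re}\frac{\operatorname{sech}^2t}{\kappa^3}\ge\frac1{4n}.\tag{44}
$$

Let $d_i=m_i-m_{i-1}$, so that $d_i\ge Kg_i$. Let $M_j=m_0+d_2+d_4+\dots+d_{2j}$. Then $M_0=m_0$, $M_r=M$, and

$$
m_{2j-1}-M_{j-1}=d_1+d_3+\dots+d_{2j-1}.
$$

For $1\le j\le r$ we have

$$
k(M_j)-k(M_{j-1})-k(m_{2j})+k(m_{2j-1})=\int_0^{d_{2j}}\!\!\int_{M_{j-1}}^{m_{2j-1}}\bigl(-k''(x+s)\bigr)\,dx\,ds .\tag{45}
$$

All arguments here lie in $[m_0,m_{2r}]$. Summing over $j$ and using Eq. (44), we get

$$
k(M)-\operatorname{Re}\Psi'(t)\ge\frac1{4n}\sum_{i\le j}d_{2i-1}d_{2j}\ge\frac{K^2G}{4n}\ge\frac G4 .\tag{46}
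$$

Since $k$ is positive and decreasing, $\operatorname{Re}\Psi'(t)\ge k(m_{2r})>0$. Thus Eq. (46) also holds with a plus sign on the left.

Finally, the derivative of $\lambda\kappa(M/\lambda,t)$ with respect to $\lambda$ is $\operatorname{sech}^2t/\kappa$. Since $\lambda_l-\lambda_n\ge l-n$, Eq. (15) gives

$$
\operatorname{Re}\bigl[k_l(M,t)-k_n(M,t)\bigr]\ge\tfrac12(l-n).
$$

This proves Eq. (43).

By Eq. (17), the coefficient $\langle\chi U,Y_l^M\rangle$ equals $\frac12(I_++\overline{I_-})$, where

$$
I_\pm=\int\chi(t)\,A(t)\,q_l^M(t)\operatorname{sech}^2t\;e^{i[\Theta_l(M,t)\pm\Psi(t)]}\,dt .\tag{47}
$$

Put $\Delta=\frac14(G+l-n)\ge1$. Consider the point $t+iy$ with real $|t|\le\tau$ and $0\le y\le\tau$. By Eq. (43), the exponential in Eq. (47) has modulus at most $e^{-\Delta y}$ there. The other analytic factors are bounded by $C4^r\sqrt l$. The estimate of Appendix B now yields

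$$
|\langle\chi U,Y_l^M\rangle|\le C\,4^r\sqrt l\,\exp\bigl(-c(G+l-n)^{3/4}\bigr).\tag{48}
$$

The function $\chi U$ is smooth on the sphere and has azimuthal order $M$. Its expansion in the $Y_l^M$ therefore converges uniformly. The terms with $l<n$ form a polynomial of degree less than $n$. Using $|Y_l^M|\le\sqrt{2l+1}$, we obtain

$$
D(\chi U)\le C\,4^r\sum_{l\ge n}l\,\exp\bigl(-c(G+l-n)^{3/4}\bigr).\tag{49}
$$

The theorem follows from $2(G+l-n)^{3/4}\ge G^{3/4}+(l-n)^{3/4}$. ∎

## 6 Examples

### 6.1 An extremal sum of circle polynomials

For the disk, put $\alpha=\xi_1+i\xi_2$ and $\beta=\xi_1-i\xi_2$. The ellipse belonging to $\xi$ is $\zeta=\alpha e^{is}+\bar\beta e^{-is}$. Thus $\xi$ is admissible precisely when $|\alpha|+|\beta|\le1$. For $p$ as in Eq. (2), this gives

$$
L_{B^2}(p)=\max_{0\le b\le1,\ \theta\in\mathbb R}\ \Bigl|\sum_{j=0}^n\gamma_j\,\pi_j(b)\,e^{ij\theta}\Bigr|,\qquad \pi_j(b)=\binom njb^j(1-b)^{n-j}.\tag{50}
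$$

Let $J$ be the set of multiples of $K=\lceil\sqrt n\,\rceil$ in $[n/4,3n/4]$. Let $p$ be the leading form of

$$
Z=\sum_{j\in J}Z_n^{2j-n}.\tag{51}
$$

The sequence $\pi_j(b)$ is unimodal with sum $1$. Apart from at most two terms, each $\pi_j$ with $j\in J$ is bounded by the mean of $K$ consecutive terms, and these groups of terms can be taken disjoint. For $j\in J$, Stirling's formula gives $\pi_j\le(n/(2\pi j(n-j)))^{1/2}<n^{-1/2}$. Hence $L_{B^2}(p)\le3n^{-1/2}$.

On the other hand, Eq. (3) gives $E_{B^2}(p)\ge(|J|/(n+1))^{1/2}$, and $|J|\sim\frac12\sqrt n$. Therefore

$$
\frac{E_{B^2}(p)}{L_{B^2}(p)}\ge\Bigl(\frac1{3\sqrt2}+o(1)\Bigr)n^{1/4}.\tag{52}
$$

The polynomial $Z$ takes the value $|J|\sim\frac12\sqrt n$ at $\zeta=1$. By Theorem 3.1, suitable terms of lower degree reduce its maximum modulus to $O(n^{-1/4})$. This is the order of its root mean square.

### 6.2 The square

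For $\Omega=[-1,1]^2$, the admissible vectors are those with $|\xi_1|,|\xi_2|\le\frac12$. Let $p=\sum_jp_jx_1^jx_2^{n-j}$ and $x_i=\cos\theta_i$. With $T_j$ the Chebyshev polynomials,

$$
\sum_{\pm,\pm}p\bigl(\tfrac12e^{\pm i\theta_1},\tfrac12e^{\pm i\theta_2}\bigr)=2^{2-n}\sum_{j=0}^np_j\,T_j(x_1)\,T_{n-j}(x_2).\tag{53}
$$

This polynomial is bounded by $4L_\Omega(p)$ and has leading form $p+p_0x_2^n+p_nx_1^n$. Subtract $2^{1-n}p_0T_n(x_2)$ and $2^{1-n}p_nT_n(x_1)$, each of which is bounded by $2L_\Omega(p)$. We find that $W_n([-1,1]^2)\le8$ for all $n$, in contrast with the disk and the triangle.

## A The Liouville–Green approximation in Eqs. (17)–(18)

We use the following case of [20], Ch. 6, Theorem 11.1. Let $k$ be analytic and non-zero in a simply connected domain, let $\Theta'=k$, and fix a point $t_0$ of the domain. Then $y''+k^2y=0$ has an analytic solution $k^{-1/2}e^{i\Theta}(1+\varepsilon)$ with

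$$
|\varepsilon(t)|\le\exp\Bigl(\int\bigl|k^{-1/2}(k^{-1/2})''\bigr|\,|ds|\Bigr)-1 .\tag{54}
$$

Here the integral is taken along any piecewise smooth path from $t_0$ to $t$ on which $\operatorname{Im}\Theta$ does not increase.

In our case, put $s(t)=\Theta_l(m,t)/\lambda_l$. By Eq. (15), on $|t|\le12\tau$ we have

$$
\tfrac12|t-t'|\le|s(t)-s(t')|\le2|t-t'| .
$$

So $s$ is univalent, and its image contains the disk $|s|<6\tau$. It maps $|t|\le2\tau$ into $|s|\le4\tau$. Choose $t_0$ with $s(t_0)=4i\tau$, and use the preimages of straight segments as paths. The integral in Eq. (54) is then $O(1/l)$, uniformly for $0\le m\le l/2$. We obtain a solution

$$
w(t)=a_l(m,t)\,e^{i\Theta_l(m,t)}\bigl(1+\varepsilon(t)\bigr),\qquad |\varepsilon(t)|\le C/l\quad\text{for }|t|\le2\tau .\tag{55}
$$

Cauchy's estimate for $\varepsilon'(0)$ gives

$$
w(0)=1+O(1/l),\qquad w'(0)=ik_l(m,0)\bigl(1+O(1/l)\bigr).
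$$

For large $l$, every real solution on $[-\tau,\tau]$ is therefore $2\operatorname{Re}(\alpha w)$ for some complex $\alpha$.

Take the solution $y_l^m$. The argument of $w$ increases by more than $2\pi$ on $[0,\tau]$, so $\alpha w$ is real at some point of this interval. The bound $|y_l^m|\le\sqrt{2l+1}$ at that point gives $|\alpha|\le C\sqrt l$. This is Eq. (17), with $q_l^m=\alpha a_l(1+\varepsilon)$.

When $n-m$ is even, $y_n^m$ is an even function. The solution with value $1$ and derivative $0$ at $t=0$ has $\alpha=\frac12+O(1/n)$. This is Eq. (18).

## B The estimate used in Eq. (48)

Let $Q$ be analytic in a neighbourhood of the rectangle $|\operatorname{Re}t|\le\tau$, $0\le\operatorname{Im}t\le\tau$. Suppose that $|Q(t+iy)|\le e^{-\Delta y}$ on this rectangle, where $\Delta\ge1$. We show that

$$
\Bigl|\int\chi(t)Q(t)\,dt\Bigr|\le C\exp(-c\Delta^{3/4}).\tag{56}
$$

Let $P=\lceil\Delta^{3/4}\rceil$ and $y_0=P^{-1/3}/(2C_0)$, so that $y_0\le\tau$. Put

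$$
I(y)=\int\sum_{j<P}\chi^{(j)}(t)\,\frac{(iy)^j}{j!}\,Q(t+iy)\,dt .\tag{57}
$$

After differentiation in $y$ and partial integration in $t$, the sum telescopes to

$$
I'(y)=-i\,\frac{(iy)^{P-1}}{(P-1)!}\int\chi^{(P)}(t)\,Q(t+iy)\,dt .\tag{58}
$$

By Eq. (19), $|\chi^{(j)}|\,y_0^j/j!\le2^{-j}$ for $j\le P$. Hence

$$
|I(0)|\le|I(y_0)|+\int_0^{y_0}|I'(y)|\,dy\le2\tau\bigl(2e^{-\Delta y_0}+2^{-P}\bigr).\tag{59}
$$

Since $\Delta y_0\ge c\Delta^{3/4}$, Eq. (56) follows.
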